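\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{False Correlations without Genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large a correlation can a recursive system of $n$ linear regressions report between two variables whose true correlation is $r$, if it must reproduce the variance of every variable? Eliaz, Spiegler and Weiss gave a bound for almost every covariance matrix and asked whether it holds for all of them. We show that it does not, and we determine the worst case over all matrices for every $n$ and every $r\le 0$. At $r=0$ it equals their bound when $n\le 6$, and $\sqrt{(n-3)/(n-1)}$ when $n\ge 7$. For arbitrary $r$ we give upper and lower bounds that differ by a single variable, and we show that the exact formula fails when $r$ is near one and $n$ is large. We also find the worst case for $r\le 0$ when variances are unconstrained.
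\end{abstract}

\section{Introduction}

A model that is fitted one equation at a time can imply correlations that the data do not contain. Eliaz, Spiegler and Weiss (2019, 2021; henceforth ESW) asked how far an opportunistic analyst can push this effect. Their analyst chooses $n-2$ auxiliary variables, arranges them in a recursive system of regressions that leads from $x_1$ to $x_n$, and reports the implied correlation between these two variables. His audience checks only that the model gets each variance right. ESW proved that, for almost every covariance matrix in which the true correlation is $r$, the reported correlation is at most
\begin{equation}\label{C}
C_n(r)=\cos^{n-1}\left(\frac{\arccos r}{n-1}\right).
\end{equation}
The chain $x_1\to x_2\to\cdots\to x_n$ attains this value.

The words ``almost every'' exclude all models that pass the variance check through a cancellation of errors. Yet an analyst who picks his variables from a large pool can look for such a cancellation. ESW (2019, Section 6) leave open whether their bound holds for every covariance matrix, and how much the variance check restrains the analyst. This paper takes up both questions.\medskip

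\noindent\textit{A four-variable example}

\noindent Let $x_1,x_2,x_3$ be standardized variables with correlations $\rho_{12}=\rho_{13}=-0.9$ and $\rho_{23}=0.9$, and let
\[
x_4=\tfrac13x_1+\tfrac23x_2+\tfrac23x_3 .
\]
The analyst regresses $x_4$ on the other three variables and treats them as independent. His estimate of the variance of $x_4$ is $\frac19+\frac49+\frac49=1$. This is correct, because the covariance terms that he neglects add up to zero. He reports a correlation of $1/3$ between $x_1$ and $x_4$. The true correlation is $-13/15$, for which (\ref{C}) allows only about $0.265$.\medskip

\noindent\textit{Review of the results}

\noindent Let $\rho^*(n,r)$ be the supremum of the reported correlation over all models and all covariance matrices that pass the check. Define
\begin{equation}\label{B}
B_m(r)=\frac{r+\sqrt{m^2-1+r^2}}{m+1},\qquad m\ge1 .
\end{equation}
Our main result, in Section 3, is that
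\begin{equation}\label{exact}
\rho^*(n,r)=\max\{C_n(r),B_{n-2}(r)\}
\end{equation}
for every $n$ when $r\le0$, that is, whenever a positive report is entirely spurious. The formula also holds for every $r$ when $n\le6$, and for $r\le\frac13-\frac3n$. Its second term comes from a single regression with nearly collinear controls.

For all $n$ and $r$ we prove $B_{n-2}(r)\le\rho^*(n,r)\le B_{n-1}(r)$. It follows that ESW's bound fails for every $r\in(-1,1)$ once $n$ is large. One would like (\ref{exact}) to hold throughout, but we show that it does not. When $r$ is near one and $n$ is large, a more elaborate model comes within any fraction of a variable of the upper bound $B_{n-1}(r)$.

Section 4 removes the variance check. For $r\le0$ the worst case over all recursive models is then $\sqrt{(n-2)/(n-1)}$. Section 5 proves the main result, and the Appendix constructs the model that violates (\ref{exact}).\medskip

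\noindent\textit{Related literature}

\noindent The problem, the bound (\ref{C}), the optimal chain and the use of angles between variables are due to ESW. The published version of their paper is also stated for generic distributions, and we know of no later improvement. They use genericity to reduce the problem to \emph{perfect} graphs, in which any two parents of a node are linked. Such graphs preserve marginal distributions (Spiegler (2017)). That reduction is unavailable here, and our argument works directly with the regression residuals. Its standard ingredients are the expansion in path coefficients (Wright (1934)) and elementary facts about quadratic forms with one positive direction. Spiegler (2016) introduced fitted causal graphs as a model of economic beliefs, and Ambuehl, Bhui and Thysen (2026) survey the subsequent work.

\section{The Model}

We use ESW's setting. Let $n\ge3$. The variables $x_1,\dots,x_n$ have mean zero, variance one and correlation matrix $(\rho_{ij})$, with $\rho_{1n}=r\in(-1,1)$. A \emph{recursive model} assigns to each $k$ a set of regressors $R(k)\subseteq\{1,\dots,k-1\}$. We view it as a directed acyclic graph (DAG), in which $j$ is a \emph{parent} of $k$, and $k$ a \emph{child} of $j$, when $j\in R(k)$. The regressors in each equation must be linearly independent. Least squares in the population gives
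\[
x_k=\sum_{j\in R(k)}\beta_{jk}x_j+e_k ,
\]
where $e_k$ is uncorrelated with the regressors. In particular, $e_1=x_1$.

The \emph{estimated model} is the system
\[
\hat x_k=\sum_{j\in R(k)}\beta_{jk}\hat x_j+\hat e_k ,
\]
in which the $\hat e_k$ have mean zero, are mutually uncorrelated, and satisfy $Var(\hat e_k)=Var(e_k)$. The analyst reports the correlation $\hat\rho_{1n}$ between $\hat x_1$ and $\hat x_n$. Repeated substitution gives
\begin{equation}\label{expand}
x_n=\gamma x_1+\sum_{k=2}^n\gamma_ke_k,\qquad
\hat x_n=\gamma\hat x_1+\sum_{k=2}^n\gamma_k\hat e_k ,
\end{equation}
with the same coefficients in both sums and $\gamma_n=1$. Therefore
\[
\hat\rho_{1n}=\frac{\gamma}{\sqrt{\gamma^2+V}},\qquad V=\sum_{k=2}^n\gamma_k^2\,Var(e_k).
\]

A pair consisting of a model and a correlation matrix is \emph{admissible} if $Var(\hat x_k)=1$ for all $k$. In that case $V=1-\gamma^2$ and $\hat\rho_{1n}=\gamma$. We define $\rho^*(n,r)$ as the supremum of $\hat\rho_{1n}$ over admissible pairs.

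Throughout, we treat random variables as vectors, with covariance as the inner product, and we write $r_+=\max\{r,0\}$.

\section{The Main Result}

\begin{theorem}\label{main}
Let $n\ge3$ and $-1<r<1$.
\begin{enumerate}
\item[(i)] $\max\{C_n(r),B_{n-2}(r)\}\le\rho^*(n,r)\le B_{n-1}(r)$.
\item[(ii)] If $n\le6$, or if $r\le\max\{0,\frac13-\frac3n\}$, then
\[
\rho^*(n,r)=\max\{C_n(r),B_{n-2}(r)\}.
\]
\end{enumerate}
\end{theorem}

The following table lists the two competing values at $r=0$:
\[
\begin{array}{cccccccc}
n&3&4&5&6&7&10&20\\
C_n(0)&0.500&0.650&0.729&0.778&0.812&0.871&0.937\\
B_{n-2}(0)&0&0.577&0.707&0.775&0.816&0.882&0.946
\end{array}
\]

\begin{corollary}
We have $\rho^*(n,0)=C_n(0)$ for $n\le6$ and $\rho^*(n,0)=\sqrt{(n-3)/(n-1)}$ for $n\ge7$. For every $r$,
\[
\rho^*(n,r)=1-\frac{1-r}{n}+O(n^{-2}),
\]
and $\rho^*(n,r)\ge B_{n-2}(r)>C_n(r)$ for all large $n$.
\end{corollary}

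\begin{proof}
The table covers $r=0$ and $n\le6$. For $N=n-1\ge6$ we have $-N\log(1-2/N)\le6\log(3/2)<\pi^2/4$. Since $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$,
\[
C_n(0)^2\le e^{-\pi^2/(4N)}<1-2/N=B_{n-2}(0)^2 .
\]
The expansion of $\rho^*$ follows from (\ref{B}) and part (i). Finally, with $\theta=\arccos r$ we have $C_n(r)=1-\theta^2/(2n)+O(n^{-2})$, and $1-r<\theta^2/2$.
\end{proof}

The two values have a geometric reading. By (\ref{expand}), the terms $\gamma_ke_k$ form a path from $\gamma x_1$ to $x_n$, and the analyst wants the sum of their squared lengths to be small. The chain uses all $n-1$ steps but follows an arc. A single regression follows the chord but wastes one step, because its last residual is orthogonal to the others. For large $n$ the shorter route matters more than the extra step.

The matrices that we use for the chord can be taken positive definite. By continuity, if the variance check has any positive tolerance, then for large $n$ an open set of matrices passes it and violates (\ref{C}).

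The restriction in part (ii) cannot simply be dropped.

\begin{theorem}\label{near}
For every $\varepsilon\in(0,1)$ there is $r_\varepsilon<1$ with the following property. If $r_\varepsilon<r<1$, then for all sufficiently large $n$,
\[
\rho^*(n,r)>B_{n-1-\varepsilon}(r)>\max\{C_n(r),B_{n-2}(r)\}.
\]
\end{theorem}

Thus neither index in $B_{n-2}\le\rho^*\le B_{n-1}$ can be improved by a fixed amount for all $r$, even for large $n$.\medskip

\noindent\textit{Outline of the proof}

\noindent The proof of Theorem \ref{main} has three steps. First, an identity expresses the gap between $\hat\rho_{1n}$ and $B_{n-1}(r)$ through the deviations of the steps from a common vector. A model that beats $B_{n-2}(r)$ has a total squared deviation of less than one. Second, this bound severely restricts the DAG: unless it is the chain, at least six nodes must follow the first node that has two children. Third, least squares forces the steps near the two ends of the path to deviate. In a model of that size, three or four of these steps already exceed the bound.

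\section{Models without the Variance Constraint}

In this section we allow $Var(\hat x_k)\ne1$. A \emph{single-equation model} has $R(k)=\emptyset$ for $k<n$ and $R(n)=\{1,\dots,n-1\}$. Put
\[
H_m(r)=\left(1+\frac{1-r_+^2}{m}\right)^{-1/2}.
\]

\begin{proposition}\label{free}
The supremum of $\hat\rho_{1n}$ over single-equation models is $H_{n-2}(r)$. Every recursive model satisfies $\hat\rho_{1n}\le H_{n-1}(r)$. If $r\le0$, the supremum over all recursive models is $H_{n-2}(r)=\sqrt{(n-2)/(n-1)}$.
\end{proposition}

\begin{proof}
We may assume $\gamma>0$. Let $d=x_n-\gamma x_1$, and note that the infimum of $|d|^2/\gamma^2$ over $\gamma>0$ is $1-r_+^2$. By (\ref{expand}) and Cauchy--Schwarz, $|d|^2\le(n-1)V$, which gives the bound $H_{n-1}(r)$. In a single-equation model $e_n\perp e_2$. We can then treat $\gamma_2e_2+e_n$ as one term and obtain $|d|^2\le(n-2)V$.

Now let $r\le0$ and take any model. Since $\gamma\ne0$, node $1$ has a child, whose residual is orthogonal to $x_1$. Hence the sum below has at most $n-2$ nonzero terms, and
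\[
\gamma\le\gamma-r=-\sum_{k\ge2}\gamma_k\ip{e_k}{x_1}\le\sqrt{(n-2)V}.
\]

For the lower bound, fix $x_1$, $x_n$ and $\gamma>0$. Take vectors $\zeta_2,\dots,\zeta_{n-1}$ that are orthogonal to $x_1$ and $x_n$, sum to zero, and satisfy no other linear relation. Let $x_k$ be $d+\zeta_k$, standardized. The regressors $x_1,\dots,x_{n-1}$ are linearly independent, and $x_n=\gamma x_1+\frac1{n-2}\sum_k(d+\zeta_k)$. As the $\zeta_k$ shrink to zero, $V\to|d|^2/(n-2)$. Optimizing over $\gamma$ gives $H_{n-2}(r)$.
\end{proof}

At $r=0$ and $n\ge7$, the variance constraint therefore raises the infimum of $1-\hat\rho_{1n}^2$ from $1/(n-1)$ to exactly $2/(n-1)$.

Proposition 2 of ESW (2019) states the bound $1/\sqrt2$ for single-equation models with $r=0$. This agrees with Proposition \ref{free} at $n=3$, but not for $n\ge4$. Their proof combines the controls into one variable and assigns it its true variance. It therefore applies to an analyst who estimates the correlations among the controls, whereas the specification $R(k)=\emptyset$ neglects them.

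\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries: A Quadratic Form}

Deleting a link with $\beta_{jk}=0$ changes nothing, so we assume that there are no such links. Let $T$ be the linear map with $T\hat e_k=e_k$ for all $k$. It is well defined because the $\hat e_k$ are orthogonal and $|\hat e_k|=|e_k|$. By induction, $T\hat x_k=x_k$. The difference between true and estimated covariances is the bilinear form
\[
Q(u,u')=\ip{Tu}{Tu'}-\ip{u}{u'} .
\]
We write $Q(u)=Q(u,u)$ and call $u$ \emph{null} if $Q(u)=0$. For an admissible pair,
\begin{equation}\label{null}
Q(\hat e_k)=0,\qquad Q(\hat x_k)=0,\qquad Q(\hat e_k,\hat x_j)=0\ \text{ for }j\in R(k).
\end{equation}

We also use the function
\[
M(\gamma)=\frac{1-2r\gamma+\gamma^2}{1-\gamma^2}=1+\frac{2\gamma(\gamma-r)}{1-\gamma^2}.
\]
It increases strictly from $1$ to $\infty$ on $[r_+,1)$, and $M(B_m(r))=m$.

\subsection{The Proof}

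We begin with the two competing models. The part about the chain is due to ESW, and we include its short proof.

\begin{lemma}\label{lower}
The largest value of $\hat\rho_{1n}$ for the chain $1\to2\to\cdots\to n$ is $C_n(r)$. Moreover, $\rho^*(n,r)\ge\max\{C_n(r),B_{n-2}(r)\}$.
\end{lemma}

\begin{proof}
The chain is always admissible and has $\hat\rho_{1n}=\prod_k\rho_{k,k+1}$. If this product is positive, we can change the signs of intermediate variables to make every factor positive. The angles between consecutive variables are then acute, and their sum is at least $\arccos r$. Since $\log\cos$ is concave and decreasing, $\hat\rho_{1n}\le C_n(r)$. Equally spaced vectors on the arc from $x_1$ to $x_n$ give equality.

For $n=3$ we have $B_1(r)=r_+\le C_3(r)$. So let $m=n-2\ge2$, and fix $\gamma$ with $r_+<\gamma<B_m(r)$. For small $\sigma\ge0$, define $\beta>0$, $q$ and $c$ by
\[
m\beta^2=1-\gamma^2-\sigma^2,\qquad q=\frac{r-\gamma}{m\beta},\qquad c=\frac{2\gamma(\gamma-r)}{m(m-1)\beta^2}.
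\]
Let each of $x_2,\dots,x_{n-1}$ have correlation $q$ with $x_1$ and correlation $c$ with each of the others. This matrix is positive definite if $c<1$ and $1+(m-1)c>mq^2$. At $\sigma=0$ these conditions read $M(\gamma)<m$ and $r^2<1$, so they also hold for small $\sigma>0$.

Put $x_n=\gamma x_1+\beta(x_2+\dots+x_{n-1})+e_n$, with $e_n$ independent noise of variance $\sigma^2$. Then $Var(x_n)=1$ and $\rho_{1n}=r$. The single-equation model has $Var(\hat x_n)=\gamma^2+m\beta^2+\sigma^2=1$, so it is admissible and reports $\gamma$.
\end{proof}

For the upper bounds, fix an admissible pair with $\hat\rho_{1n}=\gamma>r_+$. We have $\gamma<1$, since $V=0$ would give $x_n=x_1$. Write $M=M(\gamma)$ and $\kappa=\sqrt{M/(1-\gamma^2)}$. Let $v$ be the unit vector in the direction of $x_n-\gamma x_1$, and define
\[
y=\kappa\gamma x_1,\qquad w_k=\kappa\gamma_ke_k,\qquad \delta_k=w_k-v\qquad(k=2,\dots,n).
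\]

\begin{lemma}\label{identity}
$\sum_{k=2}^n|\delta_k|^2=n-1-M$. In particular, $\gamma\le B_{n-1}(r)$.
\end{lemma}

\begin{proof}
We have $\sum_kw_k=\kappa(x_n-\gamma x_1)=Mv$ and $\sum_k|w_k|^2=\kappa^2(1-\gamma^2)=M$. Hence $\sum_k|w_k-v|^2=M-2M+(n-1)$.
\end{proof}

This completes part (i). Call the pair \emph{exceptional} if $\gamma>B_{n-2}(r)$. Equivalently, $M>n-2$, or
\begin{equation}\label{budget}
\sum_{k=2}^n|\delta_k|^2<1 .
\end{equation}
From now on the pair is exceptional. Put $f_k=\kappa\gamma_k\hat e_k$, so that $Tf_k=w_k$, and let $W$ be the span of $f_2,\dots,f_n$.

\begin{lemma}\label{lorentz}
(a) Every $f_k$ is nonzero, and $Q(f_j,f_k)=\ip{w_j}{w_k}>0$ for $j\ne k$.

\noindent(b) If a nonzero $u\in W$ lies in the span of $\{\hat x_j:j\in R(k)\}$ for some $k$, then $Q(u)<0$.
\end{lemma}

\begin{proof}
Since $|\delta_k|<1$, the vector $w_k$ is nonzero and makes an acute angle $\phi_k$ with $v$. Also $\sin\phi_k\le|\delta_k|$, because $\sin\phi_k$ is the distance from $v$ to the line through $w_k$. Thus $\sum_k\sin^2\phi_k<1$. This gives $\phi_j+\phi_k<\pi/2$ for $j\ne k$, and (a) follows.

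Suppose that $u=\sum_ka_kf_k\ne0$ and $Tu\perp v$. Projecting on $v^\perp$ and applying Cauchy--Schwarz,
\[
|Tu|\le\sum_k|a_k|\,|w_k|\sin\phi_k<|u| .
\]
So $Q$ is negative definite on a hyperplane of $W$, and it cannot be nonnegative on a two-dimensional subspace of $W$. If $u$ is as in (b), then $u\perp f_k$, and (\ref{null}) gives $Q(su+tf_k)=s^2Q(u)$ for all $s,t$. Hence $Q(u)<0$.
\end{proof}

By (a) and $\gamma>0$, every node $j<n$ has a child. Since $\hat x_j$ is null, (b) shows that $\hat x_j\notin W$. Also $\hat x_n\notin W$, because $\gamma>0$. In particular, every node other than $1$ has a parent.

Let $p_1=\kappa\gamma\hat x_1$, and let $p_j$ be the multiple of $\hat x_j$ that lies in $p_1+W$. The $p_j$ are null and linearly independent. The estimated equations become
\[
p_k=q_k+\tau_kf_k,\qquad q_k=\sum_{j\in R(k)}\lambda_{jk}p_j,\qquad\sum_{j\in R(k)}\lambda_{jk}=1,
\]
with all $\lambda_{jk}$ and $\tau_k$ nonzero. By (\ref{null}), $q_k$ is null.

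Define $\mu_n=1$ and $\mu_j=\sum_{k:\,j\in R(k)}\lambda_{jk}\mu_k$ for $j<n$. Substitution gives $p_n=\mu_1p_1+\sum_k\mu_k\tau_kf_k$, while (\ref{expand}) gives $p_n=p_1+\sum_kf_k$. Therefore
\begin{equation}\label{mass}
\mu_1=1,\qquad\mu_k\tau_k=1\quad(k\ge2).
\end{equation}

Call a node with more than one parent a \emph{junction}. If $j$ and $j'$ are distinct parents of a junction, Lemma \ref{lorentz}(b) gives
\begin{equation}\label{coparents}
Q(p_j,p_{j'})=-\tfrac12Q(p_j-p_{j'})>0 .
\end{equation}
This has two consequences. A junction $k$ has at least three parents, since otherwise $Q(q_k)\ne0$. And if $R(j')=\{j\}$, then $j$ and $j'$ have no common child, since $p_{j'}-p_j$ is null.

Suppose now that the DAG is not the chain. Then some node has at least two children. Let $i$ be the first such node. Because every node other than $1$ has a parent, the DAG begins with $1\to\cdots\to i$, and the nodes before $i$ have no other children. By (\ref{mass}), $\mu_j=1$ and $p_j=p_1+f_2+\dots+f_j$ for $j\le i$.

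\begin{lemma}\label{size}
$n\ge i+6$.
\end{lemma}

\begin{proof}
The DAG has at least $n$ links, so it has a junction. Let $\ell$ be the first one. The nodes $i,\dots,\ell-1$ form a tree rooted at $i$. The set $R(\ell)$ contains at least three of these nodes, no two of which are adjacent in the tree. Hence $\ell\ge i+4$. Substituting the equations for nodes $n,\dots,\ell$ gives
\[
z:=p_1+\sum_{k<\ell}f_k=\sum_{j=i}^{\ell-1}c_jp_j,\qquad c_j=\sum_{k\ge\ell:\,j\in R(k)}\lambda_{jk}\mu_k .
\]
Assume that $n\le i+5$. We obtain a contradiction in two steps.\medskip

\noindent\textit{Step 1: $z$ is null, and $c_j=0$ for $j\notin R(\ell)$.}

\noindent If $\ell=n$, then $z=q_n$ and the claim holds. Otherwise $\ell=i+4$ and $n=\ell+1$. A tree on four nodes with three pairwise nonadjacent nodes is a star, and $R(\ell)$ consists of its three outer nodes. We have $\ell\in R(n)$. If the center were also in $R(n)$, then $n$ would be a junction and would have an outer node as a third parent. This is impossible, because the center is adjacent to every outer node. So $c_j=0$ at the center. It follows from (\ref{null}) that $Q(z,f_\ell)=0$. Since $q_n=z+f_\ell$ is null, so is $z$.\medskip

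\noindent\textit{Step 2: $c_j>0$ for $j\in R(\ell)$.}

\noindent Give each node $j$ of the tree the height $h_j=Q(p_j,f_\ell)$. The parents of $\ell$ have height zero. Along a tree link $j\to k$,
\[
h_k-h_j=\tau_kQ(f_k,f_\ell),
\]
which is nonzero and has the sign of $\mu_k$, by Lemma \ref{lorentz}(a) and (\ref{mass}). Let $j$ be a node of maximal height. Then $\mu_j>0$: either $j=i$, or the link into $j$ goes up. Every tree link $j\to k$ goes down, so $\mu_k<0$. Therefore
\[
c_j=\mu_j-\sum_{k<\ell:\,R(k)=\{j\}}\mu_k>0 .
\]
By Step 1, $j\in R(\ell)$, so the maximal height is zero. Hence every parent of $\ell$ has maximal height, and the claim follows.\medskip

Step 2 and (\ref{coparents}) give $Q(z)>0$, which contradicts Step 1.
\end{proof}

\begin{lemma}\label{ends}
$r>\max\{0,\frac13-\frac3n\}$.
\end{lemma}

\begin{proof}
Put $A=|y|^2$ and $b=(M-1)/2$, so that $b>(n-3)/2\ge2$. From $\kappa x_n=y+Mv$ and $\kappa^2=A+M$ we get
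\begin{equation}\label{r}
\ip yv=-b,\qquad r\sqrt{A(A+M)}=A-bM .
\end{equation}
Let $g=-y-(2b-1)v$. Then $|y+v|^2=|g|^2=A-2b+1$ and $|y+2v|^2=A-4b+4$.

Each $w_k$ is orthogonal to the regressors in its equation. If $1\in R(k)$, then $w_k\perp y$. If $i\ge2$ and $2\in R(k)$, then $w_k\perp y+w_2$. Finally, $w_n\perp\kappa x_n-w_n$. Substituting $w_k=v+\delta_k$, these three facts become
\begin{align}
b&=\ip{\delta_k}{y}&&\text{if }1\in R(k),\label{E1}\\
b-1&=\ip{\delta_k}{y+v}+\ip{\delta_2}{v}+\ip{\delta_2}{\delta_k}&&\text{if }i\ge2\text{ and }2\in R(k),\label{E2}\\
b&=\ip{\delta_n}{g}+|\delta_n|^2 .\label{E3}
\end{align}
Node $n$ is not a child of $i$. Otherwise $w_n$ would be orthogonal to $Tq_n-Tp_i=w_{i+1}+\dots+w_{n-1}$, contrary to Lemma \ref{lorentz}(a).

Below we add several of these equations. We bound the linear terms by Cauchy--Schwarz and (\ref{budget}). The quadratic terms always total at most $\sum_k|\delta_k|^2<1$.\medskip

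\noindent\textit{Case 1: $n\ge9$.}

\noindent If $i=1$, add (\ref{E1}) for two children of node $1$ to (\ref{E3}). If $i\ge2$, add (\ref{E1}) for $k=2$, (\ref{E2}) for $k=3$, and (\ref{E3}). We obtain, respectively,
\[
3b<\sqrt{3A-2b+1}+1,\qquad 3b-1<\sqrt{3(A-2b+1)}+1 .
\]
Either inequality implies $3A>(3b-1)^2$. Since $b>3$, it follows that $3(A-bM)>3b^2-9b+1>0$, so $r>0$. The ratio $(A-bM)/(A+M/2)$ increases with $A$. Hence (\ref{r}) gives
\[
r\ge\frac{A-bM}{A+M/2}>\frac{3b^2-9b+1}{9b^2-3b+5/2}>\frac13-\frac8{9b-3}>\frac13-\frac{16}{9n-33}\ge\frac13-\frac3n .
\]

\noindent\textit{Case 2: $n\in\{7,8\}$.}

\noindent We must rule out $r\le0$, which by (\ref{r}) means $A\le2b^2+b$. By Lemma \ref{size}, $i\le2$.

If $i=1$, then (\ref{E1}) gives $|\delta_k|^2\ge b/(2b+1)>2/5$ for two children $k$ of node $1$. So $|\delta_n|^2<1/5$. As $|g|^2\le2b^2$, equation (\ref{E3}) gives $b<\sqrt{2/5}\,b+1/5$, which is false for $b>2$.

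If $i=2$, then $n=8$ and $b>5/2$. Add (\ref{E1}) for $k=2$, (\ref{E2}) for two children of node $2$, and (\ref{E3}). This gives
\[
4b-2<\sqrt{|y+2v|^2+2|y+v|^2+|g|^2}+1\le\sqrt{8b^2-6b+7}+1 .
\]
Hence $8b^2-18b+2<0$, which is false for $b>5/2$.
\end{proof}

Under the hypothesis of part (ii), Lemmas \ref{size} and \ref{ends} show that the only exceptional DAG is the chain. Every admissible pair therefore has $\hat\rho_{1n}\le B_{n-2}(r)$ or, by Lemma \ref{lower}, $\hat\rho_{1n}\le C_n(r)$. This proves Theorem \ref{main}.

\section{Conclusion}

When the analyst may choose any covariance matrix, the chain is no longer his best large model. For $r\le0$ he needs to consider only two models, the chain and a single regression with nearly collinear controls, and the latter wins for large $n$. For every $r$, no model with $n$ variables does better than a single regression with $n+1$.

We have not determined $\rho^*(n,r)$ exactly when $n\ge7$ and $r>\max\{0,\frac13-\frac3n\}$. Theorem \ref{near} shows that a third kind of model matters in part of this region. It would be interesting to find the value of $r$, between $1/3$ and $1$, at which (\ref{exact}) ceases to hold for large $n$.

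\section*{Appendix: Proof of Theorem \ref{near}}

The second inequality of the theorem follows from Corollary 1 and the monotonicity of $B_m$ in $m$. For the first, we build a model in which all but a bounded number of steps are equal, and the remaining steps are close to them. Five junctions collect these steps without wasting one.\medskip

\noindent\textit{Step 1: Designs}

\noindent Let $o,t,\xi_1,\xi_2$ be an orthonormal basis of $\mathbb R^4$. A \emph{design} consists of a DAG, nonzero \emph{shocks} $w_2,\dots,w_n\in\mathbb R^4$, and vectors $p_1,\dots,p_n$ in a Euclidean space. This space has an orthogonal basis $p_1,f_2,\dots,f_n$ with $|p_1|=1$ and $|f_k|=|w_k|$. Set $Tp_1=o$ and $Tf_k=w_k$, and define $Q$ as before. We require:
\begin{enumerate}
\item[(D1)] For $k\ge2$, $p_k$ is a linear combination of its parents plus a nonzero multiple of $f_k$, and $w_k\perp Tp_j$ for $j\in R(k)$.
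\item[(D2)] Every $p_k$ is null.
\end{enumerate}
Under (D1), $p_k$ is null if and only if the combination of its parents is null.

Given a design, put $\gamma=\ip{p_1}{p_n}/|p_n|$ and $r'=\ip o{Tp_n}/|p_n|$. For $\chi\in(0,1)$, consider the vectors
\[
x_k=\left(\sqrt{1-\chi}\,Tp_k,\ \sqrt\chi\,p_k\right)/|p_k| .
\]
They have unit length and are linearly independent. They satisfy the same linear equations as the vectors $p_k/|p_k|$, with residuals that have the same lengths and are orthogonal to the regressors. So the estimated model is $\hat x_k=p_k/|p_k|$. The pair is admissible, reports $\gamma$, and has $\rho_{1n}=(1-\chi)r'+\chi\gamma$. Hence
\begin{equation}\label{mix}
\rho^*(n,r)\ge\gamma\qquad\text{whenever }r'<r<\gamma .
\end{equation}

\noindent\textit{Step 2: The nodes}

\noindent Given $r$ near one, put
\[
\eta_0=\sqrt{\frac{1-r}{1+r}},\qquad s_0=\frac2{1+\eta_0^2},\qquad K=\lceil1/\eta_0\rceil,\qquad\omega=K^{-3/4}.
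\]
The design depends on a large integer $m$ and on parameters $(s,\eta)$ near $(s_0,\eta_0)$. Write $h=1/m$, $a=s\eta h$ and $v=t-\eta o$. In each formula below, $f$ denotes the basis vector of the node being defined.

The first node is $O=p_1$. It is followed by three families:
\[
\begin{array}{lll}
U_j=O+\eta f,&j=0,\dots,2K,&\text{with shock }t,\\
D_j=U_j-\eta f,&j=1,\dots,2K,&\text{with shock }v+\omega\xi_{i(j)},\\
Z_l=U_0-\eta f,&l=1,\dots,m,&\text{with shock }v.
\end{array}
\]
Here $i(j)=1$ for $j\le K$ and $i(j)=2$ otherwise. Each of these nodes has one parent, and (D1) and (D2) hold. Their images are
\[
TU_j=o+\eta t,\qquad TD_j=(1+\eta^2)o-\eta\omega\xi_{i(j)},\qquad TZ_l=(1+\eta^2)o .
\]
Let $\bar Z$ be the average of the $Z_l$, and define
\[
y_0=O-s\bar Z-sh\Big((2K+1)O+\sum_{j\ge1}D_j\Big),\qquad
y_1=sU_0+sh\Big(U_0+2\sum_{j\ge1}U_j\Big).
\]
Then $y_0+y_1$ equals $O$ plus $a$ times the sum of all the vectors $f$ introduced so far.

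For $i=1,2$, let $G_i=\sum_{j:\,i(j)=i}(D_j-O)$. We have
\[
Q(O,G_i)=K\eta^2,\qquad Q(G_i)=-K\eta^2\left(2-(K-1)(\eta^2+\omega^2)\right).
\]
So $E_i=O+\lambda G_i$ is null for $\lambda=2/(2-(K-1)(\eta^2+\omega^2))$. With $L=\lambda K$,
\[
TE_i=(1+L\eta^2)o-L\eta\omega\xi_i .
\]
The last five nodes are
\begin{align*}
F_1&=E_1-(a/\alpha)f,\qquad F_2=E_2-af,\\
J_1&=y_0+\alpha E_1+E_2+af,\\
J_2&=J_1+y_1+\alpha'F_1+af,\\
Y&=J_2-(\alpha+\alpha')F_1-F_2+af,
\end{align*}
where
\[
\alpha=-\frac{Q(y_0+E_2)}{2Q(y_0+E_2,E_1)},\qquad\alpha'=-\frac{Q(J_1+y_1)}{2Q(J_1+y_1,F_1)} .
\]
The parents of $F_1,F_2,J_1$ are those of $O$, the $D_j$ and the $Z_l$ that appear in their formulas. All their images are orthogonal to $t$, and we give these three nodes the shock $t$.

The parents of $J_2$ are $J_1$, $F_1$ and the $U_j$. Its shock is the vector in $v+\mathrm{span}(\xi_1,\xi_2)$ that is orthogonal to $TJ_1$ and $TF_1$. It is automatically orthogonal to every $TU_j$. The parents of $Y$ are $J_2,F_1,F_2$. Its shock is the vector in $t+\mathrm{span}(o,\xi_1,\xi_2)$ that is orthogonal to their images.

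Step 3 shows that these definitions make sense. Then (D1) holds, and the choices of $\lambda,\alpha,\alpha'$ make every node other than $Y$ null. There are $n=m+4K+7$ nodes. Adding up the last five equations gives
\begin{equation}\label{Y}
p_n=Y=O+a\sum_{k=2}^nf_k .
\end{equation}

\noindent\textit{Step 3: Choosing the parameters}

\noindent The basis vectors of the $Z_l$ enter the last five nodes only through their average, which has image $v$ and squared length $h|v|^2$. Hence $\alpha$, $\alpha'$, the last two shocks, $TY$ and $|Y|^2$ are rational functions of $(s,\eta,h)$. We check that they are regular at $(s_0,\eta_0,0)$ when $r$ is near one.

At this point $a=0$, $F_i=E_i$, $y_0=O-s\bar Z$ and $y_1=sU_0$. All values of $Q$ on pairs from $\{O,U_0,\bar Z\}$ lie in $[0,2\eta^2]$, and
\begin{gather*}
Q(O,E_i)=Q(U_0,E_i)=L\eta^2,\qquad Q(\bar Z,E_i)=L\eta^2+\eta^2+L\eta^4,\\
Q(E_1,E_2)=2L\eta^2+L^2\eta^4 .
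\end{gather*}
As $r\to1$ we have $s\to2$, $\lambda\to1$, $L\to\infty$ and $L\eta^2\to0$. After division by $L\eta^2$, the numerators of $\alpha$ and $\alpha'$ tend to $-2$ and $8$, and their denominators tend to $2$ and $6$. So both are well defined, with $\alpha\to1$ and $\alpha'\to-4/3$.

At the same point, $TJ_1=-o+\alpha TE_1+TE_2$. The conditions on the shock of $J_2$ therefore have the unique solution
\begin{equation}\label{tilt1}
v-\frac{1+L\eta^2}{L\omega}\,\xi_1-\frac{\eta^2}{\omega}\,\xi_2 .
\end{equation}
The images of the parents of $Y$ span the same space as $TE_1$, $TE_2$ and $(1-\eta^2)o+2\eta t$. The conditions on its shock have the unique solution
\begin{equation}\label{tilt2}
t-\frac{2\eta}{1-\eta^2}\,o-\frac{2(1+L\eta^2)}{(1-\eta^2)L\omega}\,(\xi_1+\xi_2).
\end{equation}
Both linear systems are square and nonsingular, which proves regularity.

Now fix such an $r$. It remains to solve $Q(Y)=0$ and $\ip o{TY}/|Y|=r'$. At $h=0$ we have $|Y|=1$ and $TY=(1-s\eta^2)o+s\eta t$, so these equations read
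\[
(1-s\eta^2)^2+(s\eta)^2=1,\qquad1-s\eta^2=r' .
\]
For $r'=r$ they hold at $(s_0,\eta_0)$. Their Jacobian is nonsingular there, as one sees in the coordinates $(s\eta^2,s\eta)$. The implicit function theorem gives a solution $(s,\eta)$ that is continuous in $(h,r')$ near $(0,r)$. We thus have a design for every large $m$ and every $r'$ near $r$.\medskip

\noindent\textit{Step 4: The reported correlation}

\noindent Take $r'=r$. By (\ref{Y}), $\gamma=1/|Y|$, which tends to one as $m\to\infty$, and $M(\gamma)=|\sum_kw_k|^2/\sum_k|w_k|^2$. Therefore
\[
n-1-M(\gamma)=\frac{(n-1)\sum_k|w_k-v|^2-\left|\sum_k(w_k-v)\right|^2}{\sum_k|w_k|^2}.
\]
Only $4K+6$ shocks differ from $v$. As $m\to\infty$, the right side converges to $\sum_k|w_k-v|^2/|v|^2$, evaluated at $(s_0,\eta_0,0)$. The shocks equal to $t$ contribute $(2K+4)\eta_0^2$ to the sum. Those of the $D_j$ contribute $2K\omega^2$. The shocks (\ref{tilt1}) and (\ref{tilt2}) contribute $O((K\omega)^{-2})$. The limit is thus $O(K^{-1/2})$, which is less than $\varepsilon$ when $r$ is close enough to one.

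For every large $m$ we then have $\gamma>B_{n-1-\varepsilon}(r)\ge r$. With $m$ fixed, this strict inequality persists when $r'$ is slightly smaller than $r$. Now (\ref{mix}) gives $\rho^*(n,r)>B_{n-1-\varepsilon}(r)$, as required.\ \rule{0.5em}{0.5em}

\end{document}
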